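\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\N}{\mathcal N}
\newcommand{\up}{u^{\rm PML}}
\newcommand{\jn}{\langle n\rangle}

\title{Convergence and divergence of the PML method for biharmonic wave scattering in periodic structures at arbitrary wavenumbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the perfectly matched layer (PML) method for the scattering of a flexural plane wave by a periodic array of clamped cavities. No wavenumber or incident angle is excluded. The PML problem is shown to be uniquely solvable for all but finitely many thicknesses of the layer, and its solution approaches the set of scattering solutions at a rate that is determined sharply. With the usual clamped outer edge, the rate is exponential away from Wood anomalies and of first order at them. For a class of cavities containing discs, the scattering solution is always unique. In general it is not, and for every strength of absorption we construct an array for which the PML solution diverges exponentially. Both failures are removed by a different local condition on the outer edge, with which the PML solution converges exponentially for every cavity, wavenumber, and incident angle.
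\end{abstract}

\section{Introduction}

Periodic arrays of holes in a thin elastic plate can reflect, filter, and trap flexural waves \cite{EP,MMMP}. In the Kirchhoff--Love model, these waves obey the biharmonic wave equation. Variational theories for this equation were developed for strips in \cite{BCF} and for bounded obstacles in \cite{BH}, and the diffraction problem for a periodic array was treated in \cite{YLYZ}.

A common way to truncate such problems is B\'erenger's perfectly matched layer (PML) \cite{Ber}, which was analyzed for diffraction gratings by Chen and Wu \cite{CW}. For biharmonic waves, Bao, Li, and Yuan \cite[Theorem 2]{BLY} proved that a sufficiently thick layer with a clamped outer edge gives a well-posed problem and an exponentially small error. Their theorem excludes Wood anomalies, at which a diffraction order is grazing, and also an unspecified discrete set of wavenumbers, at which uniqueness may fail. Li and Yuan \cite{LY} gave a second analysis and developed mixed finite element methods, again starting from well-posedness outside a discrete set.

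More is known about the excluded cases for second-order equations. Kim \cite{Kim} handled cutoff modes in waveguides by ending the layer with a Neumann condition. Tan, P\'erez-Arancibia, and Yin \cite{TPY} corrected a PML integral equation by finitely many modes near Wood anomalies. Algebraic PML rates at exceptional wavenumbers of periodic surfaces were found in \cite{LSZ}. When trapped modes exist, a solution can be selected by limiting absorption \cite{HKZ}. We are not aware of an analysis of the biharmonic PML at either kind of excluded wavenumber.

In this paper, we ask whether the PML method converges exponentially for \emph{every} cavity, wavenumber, and incident angle. For the layer of \cite{BLY}, the answer is no. We prove that this PML problem is always uniquely solvable, apart from finitely many thicknesses $\delta$, and that its error modulo homogeneous solutions is $O(\Theta)$. Here $\Theta$ is exponentially small away from Wood anomalies and equals $1/\delta$ at them (Theorem \ref{thm:main}). The rate is attained at every wavenumber and angle (Theorem \ref{thm:sharp}). Homogeneous solutions are absent for a large class of cavities (Theorem \ref{thm:unique}), but they exist for certain pairs of discs. For these, the PML solution grows exponentially in $\delta$, and exceptional thicknesses occur at nearby wavenumbers (Theorem \ref{thm:div}). The divergence arises because a clamped edge converts a propagating wave into an evanescent one, which then drives the trapped mode. The answer becomes yes if the layer ends with a Neumann condition on the Helmholtz component and a Dirichlet condition on the modified Helmholtz component (Theorem \ref{thm:split}).

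As in \cite{CW,BLY}, we compare two transparent boundary conditions (TBCs). A bound on their difference is not enough when the limiting problem is singular. The additional ingredient is that this difference, after rescaling by the decay rates of the trapped modes, is definite on the space of those modes.

Section \ref{s2} formulates the problem, and Section \ref{s3} derives the TBCs. Section \ref{s4} discusses the variational problem. The PML problem is analyzed in Section \ref{s5}, and Section \ref{s6} shows that the results are optimal. Section \ref{s7} concludes the paper.

\section{Problem formulation}\label{s2}

Let $R=(0,\Lambda)\times(h_2,h_1)$, with horizontal sides $\Gamma_k=(0,\Lambda)\times\{h_k\}$, $k=1,2$. The cavity $\Omega_c$ is a nonempty open set with Lipschitz boundary $\Gamma_c$ and closure in $R$. It may have finitely many components, and $\Omega=R\setminus\overline{\Omega_c}$ is assumed to be connected. The incident wave is
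\[
u^i=e^{\ii(\alpha x_1-\beta x_2)},\qquad \alpha=\kappa\sin\theta,\quad\beta=\kappa\cos\theta,\quad\kappa>0,\quad|\theta|<\pi/2 .
\]
The total field is quasi-periodic, $u(x_1+\Lambda,x_2)=e^{\ii\alpha\Lambda}u(x)$, and satisfies
\begin{equation}\label{pde}
\Delta^2u-\kappa^4u=0\quad\text{in }\Omega,\qquad u=\partial_\nu u=0\quad\text{on }\Gamma_c .
\end{equation}
The equation is understood to hold across the vertical sides of $R$ as well. In addition, $u-u^i$ above $\Gamma_1$ and $u$ below $\Gamma_2$ are bounded outgoing waves.

Let $H^2_{\rm qp}(R)$ consist of the restrictions of quasi-periodic, locally $H^2$ functions, with the $H^2(R)$ norm $\|\cdot\|$. We extend fields by zero into the cavity and work in
\[
V=\{v\in H^2_{\rm qp}(R): v=0\text{ in }\Omega_c\}.
\]
For $n\in\mathbb Z$, put $\jn=1+|n|$, $\alpha_n=\alpha+2\pi n/\Lambda$, and
\[
\gamma_n=(\alpha_n^2+\kappa^2)^{1/2},\qquad
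p_n=\begin{cases}-\ii\beta_n,\quad\beta_n=(\kappa^2-\alpha_n^2)^{1/2},&|\alpha_n|<\kappa,\\
(\alpha_n^2-\kappa^2)^{1/2},&|\alpha_n|\ge\kappa.\end{cases}
\]
Thus $\gamma_n^2-p_n^2=2\kappa^2$ and $\gamma_n^2+p_n^2=2\alpha_n^2$. A Wood anomaly occurs if some $p_n$ vanishes. The index $n$ is dropped when a single order is considered.

The constants implied by $\lesssim$ and $O(\cdot)$ may depend on $\kappa$, $\theta$, the geometry, the absorption profile, and a fixed scattering solution. They do not depend on $n$ or on the thickness of the layer.

\section{Transparent boundary conditions}\label{s3}

Use the outward coordinate $t=x_2-h_1$ at $\Gamma_1$ and $t=h_2-x_2$ at $\Gamma_2$. If $u\in V$ solves \eqref{pde}, then near $\Gamma_k$ its coefficient of $e^{\ii\alpha_nx_1}$ solves $(\partial_t^2-p^2)(\partial_t^2-\gamma^2)y=0$. It therefore has the form
\begin{equation}\label{modes}
y(t)=A^He^{-pt}+A^Me^{-\gamma t}-B^H\frac{e^{pt}}{2p}+B^M\frac{e^{\gamma t}}{2\gamma},
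\end{equation}
where $e^{pt}/(2p)$ is replaced by $t$ if $p=0$. The superscripts indicate the Helmholtz and modified Helmholtz components.

We call $j=(k,n,H)$ and $j=(k,n,M)$ \emph{channels}, and set $\lambda_j=p_n$ and $\lambda_j=\gamma_n$, respectively. A channel is \emph{propagating}, \emph{grazing}, or \emph{evanescent} according as $\lambda_j$ is nonreal, zero, or positive. Formula \eqref{modes} defines the sequences $A(u)=(A_j)$ and $B(u)=(B_j)$ of outgoing and incoming amplitudes. The radiation condition is the TBC
\begin{equation}\label{tbc}
B(u)=B^i,
\end{equation}
where the only nonzero entry of $B^i$ is $2\ii\beta e^{-\ii\beta h_1}$, in the channel $(1,0,H)$.

For any $v\in V$, let $f_v$ and $g_v$ be the $n$th Fourier coefficients of $v$ and $\partial_tv$ on $\Gamma_k$. The outgoing wave with these data has the amplitudes
\[
c^H(v)=\frac{\gamma f_v+g_v}{\gamma-p},\qquad c^M(v)=-\frac{pf_v+g_v}{\gamma-p}.
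\]
They form a sequence $c(v)$. Define $\tilde c(v)$ in the same way, with $\bar f_v,\bar g_v$ in place of $f_v,g_v$. For a solution of \eqref{pde},
\begin{equation}\label{K}
c(u)=A(u)+KB(u),
\end{equation}
where $K$ is block diagonal, with one $2\times2$ block $K_n$ for each pair $(k,n)$. Since $(\gamma-p)^{-1}=(\gamma+p)/(2\kappa^2)$, we have
\begin{equation}\label{poly}
|K_n|\lesssim\jn^3,\qquad|c_j(v)|+|\tilde c_j(v)|\lesssim\jn^3\|v\|.
\end{equation}

Introduce the bounded sesquilinear form
\[
a(u,v)=\int_R\big(\nabla^2u:\nabla^2\bar v-\kappa^4u\bar v\big)\dd x+\Lambda\sum_{k,n}b_n(u,v),
\]
where
\begin{align}
b_n(u,v)&=p\gamma(p+\gamma)f_u\bar f_v+p\gamma(f_u\bar g_v+g_u\bar f_v)+(p+\gamma)g_u\bar g_v\label{b1}\\
&=(\gamma+p)(\gamma f_u+g_u)\overline{(\gamma f_v+g_v)}-\gamma^2(f_u\bar g_v+g_u\bar f_v)-2\kappa^2\gamma f_u\bar f_v.\label{b2}
\end{align}
This is the form of \cite{BLY}, in which the volume and boundary terms containing the Poisson ratio cancel. For sequences, we write $X\cdot Y=\sum_jX_jY_j$, without conjugation.

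\begin{lemma}\label{green}
Let $u\in V$ and let $Y$ be a sequence. Then $u$ solves \eqref{pde} with $B(u)=Y$ if and only if
\begin{equation}\label{greenid}
a(u,v)=-2\kappa^2\Lambda\,Y\cdot\tilde c(v)
\end{equation}
for all $v\in V$ having finitely many Fourier modes near $\Gamma_1\cup\Gamma_2$. If $Y$ decays exponentially in $|n|$, the identity extends to all $v\in V$.
\end{lemma}

\begin{proof}
For a solution of \eqref{pde}, integration by parts turns the volume integral into
\[
\Lambda\sum_{k,n}\big[y''(0)\bar g_v-\big(y'''(0)-2\alpha_n^2y'(0)\big)\bar f_v\big].
\]
Add $b_n(u,v)$ to the bracket. The result is zero for $y=e^{-pt}$ and $y=e^{-\gamma t}$. It is $4\kappa^2p\,\tilde c^H(v)$ for $y=e^{pt}$, and $-4\kappa^2\gamma\,\tilde c^M(v)$ for $y=e^{\gamma t}$. For $p=0$ and $y=t$, it is $2\kappa^2\tilde c^H(v)$. This gives \eqref{greenid} with $Y=B(u)$.

Conversely, test functions vanishing near $\Gamma_1\cup\Gamma_2$ give \eqref{pde}. Since $\tilde c(v)$ can be any finitely supported sequence, we then get $B(u)=Y$. The last assertion follows by density and \eqref{poly}.
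\end{proof}

\section{The variational problem}\label{s4}

By Lemma \ref{green}, the scattering problem \eqref{pde}, \eqref{tbc} is to find $u\in V$ with
\begin{equation}\label{var}
a(u,v)=-2\kappa^2\Lambda\,B^i\cdot\tilde c(v)\qquad\forall\,v\in V.
\end{equation}
Let $\N=\{\phi\in V:a(\phi,\cdot)=0\}$. Away from Wood anomalies, this is the space of trapped modes. At an anomaly, its elements may also contain grazing waves.

\begin{lemma}\label{fred}
The space $\N$ is finite dimensional and equals $\{\phi\in V:a(\cdot,\phi)=0\}$. Every $\phi\in\N$ satisfies $A(\phi)=c(\phi)$, $\tilde c(\phi)=\overline{c(\phi)}$, and $c_j(\phi)=0$ in the propagating channels. If $c_j(\phi)=0$ in all evanescent channels, then $\phi=0$. Problem \eqref{var} is solvable for all $\kappa$ and $\theta$, and
\begin{equation}\label{infsup}
\|w\|\lesssim\sup_{\|v\|=1}|a(w,v)|\qquad\text{for }w\in V,\ w\perp\N.
\end{equation}
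\end{lemma}

\begin{proof}
The form \eqref{b1} is nonnegative when $p_n\ge0$, which holds for all but finitely many $n$. Hence $a$ is a compact perturbation of a coercive form. By \eqref{b2},
\[
a(u,v)-\overline{a(v,u)}=-2\ii\Lambda\sum_k\sum_{|\alpha_n|<\kappa}\beta_n(\gamma f_u+g_u)\overline{(\gamma f_v+g_v)}.
\]
If $\phi$ belongs to either kernel, then $a(\phi,\phi)=0$, so $\gamma f_\phi+g_\phi=0$ for $|\alpha_n|<\kappa$. The same identity now shows that the two kernels coincide. For these orders, $c^H=\tilde c^H=0$, $c^M=f_\phi$, and $\tilde c^M=\bar f_\phi$. For the other orders $p_n$ is real. Thus $\tilde c(\phi)=\overline{c(\phi)}$, and $A(\phi)=c(\phi)$ by \eqref{K}. The right-hand side of \eqref{var} vanishes on $\N$, so the Fredholm alternative gives solvability and \eqref{infsup}.

Suppose that all evanescent amplitudes vanish. Near $\Gamma_1$, the function $\phi$ is then a combination of $e^{\pm\ii\kappa x_1}$. By analyticity it is the same combination throughout $\Omega$. It vanishes on $\Gamma_c$, whose projection onto the $x_1$-axis contains an interval. Hence $\phi=0$.
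\end{proof}

The next result covers discs, cavities bounded by two graphs over a common horizontal segment, and horizontal rows of such cavities. It is a fourth-order analogue of the uniqueness theorems for sound-soft surfaces based on Rellich's identity \cite{CM}. We use a dilation in place of that identity, so that no regularity at $\Gamma_c$ is needed.

\begin{theorem}\label{thm:unique}
Suppose that, after a vertical translation, $(x_1,rx_2)\in\Omega_c$ whenever $x\in\Omega_c$ and $0<r\le1$. Then $\N=\{0\}$ for all $\kappa$ and $\theta$, including Wood anomalies.
\end{theorem}

\begin{proof}
Extend $\phi\in\N$ to $\Pi=(0,\Lambda)\times\mathbb R$ by its outgoing expansions. Its Fourier coefficients $\phi_n(x_2)$ tend exponentially to constants at $\pm\infty$, and these constants vanish unless $\alpha_n^4=\kappa^4$. Consider the Hermitian form
\[
q(u,v)=\Lambda\sum_n\int_{\mathbb R}\big(u_n''\bar v_n''+2\alpha_n^2u_n'\bar v_n'+(\alpha_n^4-\kappa^4)u_n\bar v_n\big)\dd x_2 .
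\]
Integration by parts outside $R$ gives $q(\phi,v)=a(\phi,v)=0$, both for $v=\phi$ and for every $v\in H^2_{\rm qp}(\Pi)$ that vanishes in $\Omega_c$.

Let $\phi^r(x)=\phi(x_1,rx_2)$ with $1/2<r<1$. The difference $\phi^r-\phi$ lies in $H^2_{\rm qp}(\Pi)$ and vanishes in $\Omega_c$. Its $L^2$ norm is $O(1-r)$, because $x_2\partial_2\phi\in L^2(\Pi)$. Therefore
\[
q(\phi^r,\phi^r)=q(\phi^r-\phi,\phi^r-\phi)\ge-C(1-r)^2.
\]
On the other hand, a change of variables and $q(\phi,\phi)=0$ give
\[
r\,q(\phi^r,\phi^r)=-(1-r^4)\|\partial_2^2\phi\|_{L^2(\Pi)}^2-2(1-r^2)\|\partial_1\partial_2\phi\|_{L^2(\Pi)}^2 .
\]
Letting $r\to1$ yields $\partial_2^2\phi=0$. Each $\phi_n$ is bounded, hence constant, and $\phi=0$ by Lemma \ref{fred}.
\end{proof}

\section{The PML problem}\label{s5}

\subsection{The PML formulation}

Attach a layer $0<t<\delta$ to each $\Gamma_k$. As in \cite{BLY}, fix $\sigma_0>0$ and an integer $m\ge2$, and use the complex coordinate
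\[
\tilde t=\int_0^t\big(1+\ii\sigma_0(r/\delta)^m\big)\dd r .
\]
At the outer edge it takes the value
\[
z=\delta(1+\ii\tau),\qquad\tau=\frac{\sigma_0}{m+1}.
\]
Let $\tilde u$ denote the scattered field in the upper layer and the total field in the lower one. It satisfies $\tilde\Delta^2\tilde u=\kappa^4\tilde u$, where $\tilde\Delta=\partial_1^2+\partial_{\tilde t}^2$, and its $\tilde t$-derivatives up to order three match the interior field on $\Gamma_k$. At $t=\delta$, we impose either the \emph{clamped edge} condition of \cite{BLY},
\begin{equation}\label{clamped}
\tilde u=0,\qquad\partial_{\tilde t}\tilde u=0,
\end{equation}
or the \emph{split edge} condition
\begin{equation}\label{split}
\partial_{\tilde t}(\tilde\Delta\tilde u-\kappa^2\tilde u)=0,\qquad\tilde\Delta\tilde u+\kappa^2\tilde u=0 .
\end{equation}
The latter is a Neumann condition on the Helmholtz component, as in \cite{Kim}, and a Dirichlet condition on the modified Helmholtz component.

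The layer equations are understood mode by mode, as in \cite{BLY}. Thus a PML solution is a solution $\up\in V$ of \eqref{pde} such that the functions $y(\tilde t)$ in \eqref{modes}, formed with the amplitudes $A(\up)$ and $B(\up)-B^i$, satisfy the edge condition at $\tilde t=z$.

\subsection{TBC for the PML problem}

For either edge, solving the two conditions for the incoming amplitudes gives
\begin{equation}\label{pmltbc}
B(\up)-B^i=DSD\,A(\up),
\end{equation}
where $D=\operatorname{diag}(d_j)$, $d_j=e^{-\lambda_jz}$ for $\lambda_j\ne0$, and $S$ is block diagonal. For the clamped edge, the blocks in the order $(H,M)$ are
\begin{align}
S_n&=\frac2{\gamma-p}\begin{bmatrix}p(\gamma+p)&2p\gamma\\2p\gamma&\gamma(\gamma+p)\end{bmatrix},\quad\det S_n=4p\gamma,&&\text{if }p\ne0,\label{S1}\\
S_n&=\begin{bmatrix}1&2\zeta\\2\zeta&2\gamma+4\zeta^2\end{bmatrix},\quad\zeta=(z-1/\gamma)^{-1/2},&&\text{if }p=0,\label{S2}
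\end{align}
and $d_j=\zeta$ in the grazing channels, where $\gamma=\sqrt2\kappa$. For the split edge,
\[
S_n=-2\operatorname{diag}(p,\gamma),
\]
and $d_j=0$ in the grazing channels. These formulas are checked by substitution into \eqref{modes}. In all cases, $|S_n|\lesssim\jn^3$ for $\delta\ge1$, and $S_n$ has a limit $S_n^\infty$ as $\delta\to\infty$.

Define
\[
\rho=\min\Big\{\tau\min_{|\alpha_n|<\kappa}\beta_n,\ \min_{|\alpha_n|>\kappa}p_n,\ \min_n\gamma_n\Big\}
\]
and
\begin{equation}\label{Theta}
\Theta=\begin{cases}1/\delta&\text{for the clamped edge at a Wood anomaly},\\ e^{-2\rho\delta}&\text{in all other cases}.\end{cases}
\end{equation}
For $\delta\ge1$, the number $\max_j|d_j|^2$ is comparable to $\Theta$. Since $|d_j|$ decays exponentially in $|n|\delta$, we also have $\sum_j\jn^l|d_j|^2\lesssim\Theta$ for each fixed $l$. With the norm $|X|_*^2=\sum_j\jn^3|X_j|^2$, it follows from \eqref{poly} that
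\begin{equation}\label{Dc}
|Dc(v)|_*+|D\tilde c(v)|_*\lesssim\Theta^{1/2}\|v\|,\qquad|DA(u)|_*\lesssim\Theta^{1/2},
\end{equation}
where $u$ is a fixed solution of \eqref{var}.

Put $w=\up-u$. By \eqref{K}, condition \eqref{pmltbc} is equivalent to
\begin{equation}\label{Bw}
(I+DSDK)B(w)=DSD\big(A(u)+c(w)\big).
\end{equation}
The blocks of $SDKD$ are $O(\Theta)$ uniformly in $n$. For large $\delta$, we may therefore define $Q=(I+SDKD)^{-1}S$, and \eqref{Bw} becomes
\begin{equation}\label{BQ}
B(w)=DQD\big(A(u)+c(w)\big).
\end{equation}
Here $|QX\cdot Y|\lesssim|X|_*|Y|_*$, and $Q_n\to S_n^\infty$ for each $n$. By Lemma \ref{green}, the PML problem is equivalent to
\begin{equation}\label{err}
a(w,v)+2\kappa^2\Lambda\,QD\big(A(u)+c(w)\big)\cdot D\tilde c(v)=0\qquad\forall\,v\in V.
\end{equation}
The part of the second term that involves $w$ is a compact form, which we denote by $E(w,v)$.

We next examine this form on $\N$. Call a channel \emph{active} if it is not propagating and $d_j\ne0$. By Lemma \ref{fred}, each nonzero $\phi\in\N$ has a \emph{level}
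\[
\ell(\phi)=\min\{\lambda_j:j\text{ active},\ c_j(\phi)\ne0\}.
\]
Its \emph{leading part} $\xi(\phi)$ is the finitely supported sequence obtained by keeping the entries of $c(\phi)$ with $\lambda_j=\ell(\phi)$. Choose a basis $(\phi_i)$ of $\N$ adapted to the decreasing subspaces $\{0\}\cup\{\phi:\ell(\phi)\ge\ell\}$. Then the leading parts $\xi_i=\xi(\phi_i)$ are linearly independent. Write $\ell_i=\ell(\phi_i)$, and let $\omega_i\ne0$ be the common value of $d_j$ on the channels with $\lambda_j=\ell_i$.

\begin{lemma}\label{key}
Let $\delta$ be sufficiently large. If $\psi\in\N$ and $|X|_*<\infty$ satisfy
\[
Q\big(Dc(\psi)+X\big)\cdot D\tilde c(\phi)=0\qquad\forall\,\phi\in\N,
\]
then $|Dc(\psi)|_*\lesssim|X|_*$.
\end{lemma}

\begin{proof}
The propagating entries of $c(\phi_i)$ vanish, and $d_j/\omega_i\to0$ when $\lambda_j>\ell_i$. By dominated convergence,
\begin{equation}\label{lead}
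\omega_i^{-1}Dc(\phi_i)\to\xi_i,\qquad\omega_i^{-1}D\tilde c(\phi_i)\to\bar\xi_i
\end{equation}
in the norm $|\cdot|_*$. Consequently,
\begin{equation}\label{gram}
G_{il}:=(\omega_i\omega_l)^{-1}QDc(\phi_l)\cdot D\tilde c(\phi_i)\longrightarrow S^\infty\xi_l\cdot\bar\xi_i .
\end{equation}

To see that the limit matrix is invertible, it suffices to show that $S^\infty\xi\cdot\bar\xi\ne0$ for every nonzero $\xi$ supported on finitely many active channels. For the split edge, this number is negative. For the clamped edge, the block \eqref{S1} is positive definite if $p>0$, and the limit of \eqref{S2} is $\operatorname{diag}(1,2\gamma)$. If $|\alpha_n|<\kappa$, only the channel $M$ is active, and the relevant entry is
\[
2\gamma\,\frac{\gamma-\ii\beta_n}{\gamma+\ii\beta_n}=\frac{2\gamma}{\kappa^2}\big(\alpha_n^2-\ii\beta_n\gamma\big).
\]
Thus $\Re(S^\infty\xi\cdot\bar\xi)-\Im(S^\infty\xi\cdot\bar\xi)>0$, and $G^{-1}$ is bounded for large $\delta$.

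Write $\psi=\sum_lx_l\omega_l^{-1}\phi_l$. The hypothesis reads $(Gx)_i=-QX\cdot\omega_i^{-1}D\tilde c(\phi_i)$. By \eqref{lead}, we obtain $|Dc(\psi)|_*\lesssim|x|\lesssim|X|_*$.
\end{proof}

\subsection{Convergence analysis}

\begin{theorem}\label{thm:main}
Let the cavity, $\kappa>0$, $|\theta|<\pi/2$, and $\sigma_0>0$ be arbitrary, and impose either \eqref{clamped} or \eqref{split}. Then the PML problem has a unique solution for all but finitely many $\delta>0$. If $u$ solves \eqref{var} and $\delta$ is sufficiently large, then
\begin{equation}\label{mainest}
\min_{\phi\in\N}\|\up-u-\phi\|\lesssim\Theta,
\end{equation}
with $\Theta$ given by \eqref{Theta}, and $|A_j(\up)-A_j(u)|\lesssim\Theta$ in every propagating channel. For the cavities of Theorem \ref{thm:unique}, $\|\up-u\|\lesssim\Theta$ at every wavenumber and angle.
\end{theorem}

\begin{proof}
First let $\delta$ be large, and let $w$ solve \eqref{err}. Write $w=w_0+\psi$ with $w_0\perp\N$ and $\psi\in\N$, and set
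\[
Z=\big|D\big(A(u)+c(w)\big)\big|_* .
\]
By \eqref{infsup}, \eqref{Dc}, and \eqref{err}, we have $\|w_0\|\lesssim\Theta^{1/2}Z$. Now take $v\in\N$ in \eqref{err}. The first term vanishes, so Lemma \ref{key} applies with $X=D(A(u)+c(w_0))$ and gives
\[
Z\lesssim|DA(u)|_*+\Theta^{1/2}\|w_0\|\lesssim|DA(u)|_*+\Theta Z.
\]
Hence $Z\lesssim|DA(u)|_*$ for large $\delta$.

For the homogeneous problem, the term $A(u)$ is absent and $Z=0$. Then $w_0=0$ and $Dc(\psi)=0$, so $\psi=0$ by Lemma \ref{fred}. The Fredholm alternative shows that \eqref{err} is uniquely solvable.

For the inhomogeneous problem, we get $Z\lesssim\Theta^{1/2}$ and $\|w_0\|\lesssim\Theta$, which is \eqref{mainest}. Moreover, \eqref{BQ} gives $|B_j(w)|\lesssim\jn^3|d_j|\Theta^{1/2}$. Since $A(w)=c(\psi)+c(w_0)-KB(w)$, it follows that
\begin{equation}\label{amp}
|A_j(\up)-A_j(u)-c_j(\psi)|\lesssim\jn^3\Theta\qquad\text{for all }j.
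\end{equation}
In the propagating channels, $c_j(\psi)=0$.

It remains to consider $\delta\le\delta_0$, for a fixed $\delta_0$. Let $z$ vary in the half-plane $\Re z>0$. The blocks of $DSD$ and of $(I+DSDK)^{-1}DSD$ are meromorphic in $z$. On each compact set, all but finitely many of them are holomorphic and exponentially small in $|n|$. Thus $E$ is a meromorphic family of compact forms whose singular parts have finite rank. By the meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS}, $a+E$ is either nowhere invertible or invertible outside a discrete subset of the half-plane. We have just excluded the first alternative.

To rule out accumulation at $\delta=0$, move both $\Gamma_k$ towards the cavity by a small distance $\epsilon>0$ and replace $z$ by $z+\epsilon$. This does not change the PML problem. Indeed, by \eqref{Bw} the incoming amplitudes of a solution in the smaller cell are bounded by a polynomial in $n$ times $e^{-2|\alpha_n|(\delta+\epsilon)}$, so its expansions \eqref{modes} extend it to an element of $V$. The segment $\{\epsilon+\delta(1+\ii\tau):0\le\delta\le\delta_0\}$ is a compact subset of the half-plane. It therefore contains only finitely many exceptional points of the problem in the smaller cell.
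\end{proof}

\begin{remark}
If $\N=\{0\}$, Lemma \ref{key} is not needed, and the estimate holds for layers of different thicknesses with $\delta=\min(\delta_1,\delta_2)$. Away from Wood anomalies, this recovers the estimate of \cite{BLY}, except that $\gamma_0$ in the exponent there is replaced by $\min_n\gamma_n$. Theorem \ref{thm:sharp} shows that the replacement is necessary. For example, if $\Lambda=2\pi$, $\kappa=0.6$, $\alpha=0.55$, and $\tau=4$, then $\rho=\gamma_{-1}=0.75$, whereas the formula with $\gamma_0$ gives a value above $0.81$.
\end{remark}

For the split edge, the component in $\N$ converges as well.

\begin{theorem}\label{thm:split}
Impose the split edge condition \eqref{split}. For every cavity, $\kappa>0$, $|\theta|<\pi/2$, and $\sigma_0>0$, there are a solution $u_*$ of \eqref{var} and a number $\rho_*>0$ such that
\[
\|\up-u_*\|\lesssim e^{-2\rho_*\delta}
\]
for all sufficiently large $\delta$. The solution $u_*$ is characterized by $A(u_*)\cdot\bar\xi_i=0$ for all $i$. One can take $\rho_*=\min(\rho,\rho')$, where $\rho'$ is the smallest positive difference $\lambda_j-\ell_i$, and $\rho_*=\rho$ if $\N=\{0\}$.
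\end{theorem}

\begin{proof}
The entry $c(\phi_l)\cdot\bar\xi_i$ vanishes if $\ell_l>\ell_i$ and equals $\xi_l\cdot\bar\xi_i$ if $\ell_l=\ell_i$. The matrix with these entries is block triangular, and its diagonal blocks are Gram matrices of independent vectors. It is therefore invertible. Hence exactly one solution $u_*$ satisfies the stated conditions, and
\begin{equation}\label{psi}
\|\psi\|\lesssim\max_i|c(\psi)\cdot\bar\xi_i|\qquad\forall\,\psi\in\N .
\end{equation}

Take $u=u_*$ in the proof of Theorem \ref{thm:main}. Since $a(w,\phi_i)=0$, Lemma \ref{green} and \eqref{pmltbc} give
\[
\sum_{\lambda_j\ge\ell_i}\lambda_je^{-2\lambda_jz}A_j(\up)\overline{c_j(\phi_i)}=0,
\]
where the sum runs over evanescent channels and $\ell_i>0$. Divide by $\ell_ie^{-2\ell_iz}$. By \eqref{amp}, the terms with $\lambda_j=\ell_i$ add up to $c(\psi)\cdot\bar\xi_i+O(\Theta)$. The remaining terms add up to $O(e^{-2\rho'\delta}(1+\|\psi\|))$. Thus \eqref{psi} yields
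\[
\|\psi\|\lesssim\Theta+e^{-2\rho'\delta}(1+\|\psi\|).
\]
For large $\delta$, the last term in $\|\psi\|$ can be absorbed. Together with $\|w_0\|\lesssim\Theta=e^{-2\rho\delta}$, this proves the estimate.
\end{proof}

\section{Optimality for the clamped edge}\label{s6}

Throughout this section, the edge condition is \eqref{clamped}. Our examples are small discs, which we compare with pinned points. We use the following standard fact about Galerkin approximation; see \cite[Theorem 4.2.9]{SS}.

\begin{lemma}\label{gal}
Let $X_\varepsilon$ be closed subspaces of a Hilbert space $X$ that increase as $\varepsilon\downarrow0$ and have dense union. Consider a variational problem on $X$ whose form is injective and is a compact perturbation of a coercive form. For small $\varepsilon$, its restriction to $X_\varepsilon$ satisfies a uniform inf-sup condition, and the solutions converge to the solution in $X$.
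\end{lemma}

Suppose that the form and the right-hand side depend continuously, in norm, on a parameter in a compact set. Then the Galerkin solutions are continuous in the parameter and converge uniformly. This follows from quasi-optimality and compactness, since an inf-sup condition persists under small perturbations.

We also use that functions which are constant near a given point $y$ are dense in $H^2_{\rm qp}(R)$. To see this, let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For smooth $v$, the function $\chi(\log|x-y|/\log\varepsilon)(v-v(y))$ has squared $H^2$ norm $O(1/|\log\varepsilon|)$, and subtracting it from $v$ leaves a function that is constant near $y$.

Without a cavity, the form $a$ is defined on all of $H^2_{\rm qp}(R)$. By separation of variables, its left and right kernels are then spanned by the grazing waves $e^{\ii\alpha_nx_1}$, $p_n=0$. If there are none, the function
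\begin{equation}\label{Phi}
\Phi(x)=\sum_ne^{\ii\alpha_nx_1}\Big(\frac{e^{-p_n|x_2|}}{p_n}-\frac{e^{-\gamma_n|x_2|}}{\gamma_n}\Big)
\end{equation}
is locally $H^2$ and satisfies $a(\Phi(\cdot-y),v)=4\kappa^2\Lambda\,\overline{v(y)}$ for $y\in R$.

\subsection{The rate of convergence}

\begin{theorem}\label{thm:sharp}
For every $\kappa$, $\theta$, and $\sigma_0$, there is a cavity consisting of one or two discs such that $\N=\{0\}$ and $\|\up-u\|\gtrsim\Theta$ for all large $\delta$. In particular, the error at a Wood anomaly can be exactly of order $1/\delta$.
\end{theorem}

\begin{proof}
Let $X$ consist of the functions in $H^2_{\rm qp}(R)$ that vanish at certain points $y_l$. Let $X_\varepsilon$ consist of those that vanish on the discs of radius $\varepsilon$ about these points. An element $w$ of the kernel of $a$ on $X$ satisfies
\[
a(w,v)=\sum_lC_l\overline{v(y_l)}\qquad\forall\,v\in H^2_{\rm qp}(R)
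\]
for some constants $C_l$.

Away from Wood anomalies, take one point $y$. Then $w$ is a multiple of $\Phi(\cdot-y)$. Since $\Im\Phi(0)=\sum_{|\alpha_n|<\kappa}1/\beta_n>0$ and $w(y)=0$, we get $w=0$. The solution of \eqref{var} on $X$ is $u^i-u^i(y)\Phi(\cdot-y)/\Phi(0)$. All its outgoing amplitudes on $\Gamma_1$ are nonzero.

At an anomaly, there are one or two grazing waves. Take the same number of points, chosen so that a combination of these waves can assume arbitrary values at them. Testing with grazing waves gives $C_l=0$. Thus $w$ is a combination of grazing waves that vanishes at the points, and $w=0$. The solution on $X$ is $u^i$ minus the combination that interpolates $u^i$ at the points. It has a nonzero grazing amplitude on $\Gamma_1$.

In both cases, Lemma \ref{gal} gives small discs for which $\N=\{0\}$ and $A_j(u)\ne0$ in some channel with $|d_j|^2\gtrsim\Theta$. Let $j'$ be the other channel in the same block, and let $w=\up-u$. By \eqref{amp}, in this block $B(w)=DSD(A(u)+o(1))$. If $d_{j'}=o(d_j)$, then
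\[
B_j(w)=d_j^2\big(S^\infty_{jj}A_j(u)+o(1)\big),\qquad S^\infty_{jj}\ne0.
\]
Otherwise $|d_{j'}|=|d_j|$, and the block is the invertible matrix \eqref{S1}. In either case, $|B_j(w)|+|B_{j'}(w)|\gtrsim\Theta$. Finally, Lemma \ref{green} with fixed test functions bounds these two amplitudes by $C\|w\|$.
\end{proof}

\subsection{Trapped modes and divergence}

We trap a wave between two totally reflecting rows. This Fabry--P\'erot mechanism was studied for plates in \cite{MMMP} and for thin dielectric cylinders in \cite{NS}. Here we need an exact trapped mode for discs of positive radius, together with information on its amplitudes. By scaling, we may take $\Lambda=2\pi$, and we use the cell $R=(-\pi,\pi)\times(-h,h)$. Below, ``even'' means even in $x_2$.

\begin{lemma}\label{trap}
Given $\tau>0$, there exist $0<\alpha<\kappa<1-\alpha$ with $\alpha<1/2$, and a cavity consisting of two equal discs centered at $(0,\pm L)$, with the following properties. The even part of $\N$ is spanned by one function $\phi$, which satisfies $c_{(1,0,M)}(\phi)=c_{(2,0,M)}(\phi)\ne0$. Moreover,
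\begin{equation}\label{eta}
\eta:=2\min(\gamma_0,p_{-1})-\gamma_0-\tau\beta>0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the frequency range.} For $0<\alpha<1/2$ and $\alpha\le\kappa<1-\alpha$, we have $p_n\ge p_{-1}>0$ for all $n\ne0$. The function
\[
F(\kappa,\alpha)=\sum_{n\ne0}\Big(\frac1{p_n}-\frac1{\gamma_n}\Big)-\frac1{\gamma_0}
\]
is continuous and strictly increasing in $\kappa$. Furthermore, $F(\alpha,\alpha)$ tends to $-\infty$ as $\alpha\to0$ and to $+\infty$ as $\alpha\to1/2$. Let $\alpha_*$ be its smallest zero. At $\kappa=\alpha=\alpha_*$, we have $\beta=0$ and, since $\gamma_{-1}>\gamma_0$,
\[
0=F>\frac1{p_{-1}}-\frac2{\gamma_0}.
\]
Thus \eqref{eta} holds at this point, and hence near it. Choose $\kappa_+>\alpha_*$ close to $\alpha_*$, then $\alpha<\alpha_*$ close to $\alpha_*$, and then $\kappa_->\alpha$ close to $\alpha$. We obtain
\[
F(\kappa_-,\alpha)<0<F(\kappa_+,\alpha),
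\]
and \eqref{eta} holds for all $\kappa\in[\kappa_-,\kappa_+]$. From now on $\alpha$ is fixed.

\emph{Step 2: two rows of points.} Let $s_0=(N+\frac12)\pi$, where $N$ is a large integer, and let $0<s_1<\pi/4$. For $(\kappa,s)$ in the rectangle $P=[\kappa_-,\kappa_+]\times[s_0-s_1,s_0+s_1]$, set
\[
L=s/\beta,\qquad h=(s_0+\pi)/\beta,\qquad y=(0,L).
\]
Let $X$ be the space of even functions in $H^2_{\rm qp}(R)$. Define a Hermitian form $a^\circ$ by replacing the first factor $\gamma+p$ in \eqref{b2} by $2\kappa^2/\gamma$, for $n=0$ only.

By the computation in Lemma \ref{green}, the natural boundary condition of $a^\circ$ says that the mode $n=0$ is a combination of $\cos\beta t$ and $e^{-\gamma_0t}$, and that all other modes are outgoing. An even solution without sources therefore has no modes $n\neq0$, and its mode $n=0$ is a multiple of $\cos\beta x_2$. Since $\cos\beta h=0$, this function equals $\pm\sin\beta t$ near $\Gamma_1$, and the multiple is zero. Hence $a^\circ$ is injective on $X$.

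Let $\Phi^\circ$ be obtained from \eqref{Phi} by replacing $e^{-p_0|x_2|}/p_0$ by $-\sin(\beta|x_2|)/\beta$, and put $U=\Phi^\circ(\cdot-y)+\Phi^\circ(\cdot+y)$. For $x_2>L$, the mode $n=0$ of $U$ is
\begin{equation}\label{Uzero}
-\frac{2\cos s}{\beta}\sin\beta x_2-\frac{2\cosh\gamma_0L}{\gamma_0}e^{-\gamma_0x_2},
\end{equation}
and $\sin\beta x_2=\pm\cos\beta t$. Hence
\begin{equation}\label{Ueq}
a^\circ(U,v)=8\kappa^2\Lambda\,\overline{v(y)}\qquad\forall\,v\in X.
\end{equation}
Let $f_v,g_v$ now refer to $(k,n)=(1,0)$. Formula \eqref{Uzero} and direct evaluation at $y$ give, for some $C>0$,
\[
\gamma_0f_U+g_U=\pm\frac{2\gamma_0\cos s}{\beta},\qquad g_U\ne0,\qquad
U(y)=F(\kappa,\alpha)-\frac{\sin2s}{\beta}+O(e^{-CN}),
\]
where the sign $\pm$ depends only on $N$. Fix $s_1$ small and $N$ large. Then $U(y)$ has opposite strict signs on the sides $\kappa=\kappa_\pm$ of $P$, and $\gamma_0f_U+g_U$ has opposite strict signs on the other two sides.

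\emph{Step 3: two rows of discs.} Let $X_\varepsilon$ consist of the functions in $X$ that are \emph{constant} on the discs of radius $\varepsilon$ about $\pm y$. Let $U_\varepsilon\in X_\varepsilon$ be the Galerkin solution of \eqref{Ueq}. An odd smooth change of the variable $x_2$, which is a translation near $\pm L$ and near $\pm h$, maps these spaces to fixed ones. The transformed forms depend continuously on $(\kappa,s)\in P$. By Lemma \ref{gal}, $U_\varepsilon$ is continuous on $P$ and tends to $U$ uniformly.

The map $Jv(x)=\overline{v(-x_1,x_2)}$ conjugates each Fourier coefficient. It preserves $X_\varepsilon$ and the problem \eqref{Ueq}, so $JU_\varepsilon=U_\varepsilon$. Thus $U_\varepsilon(y)$ and $\gamma_0f_{U_\varepsilon}+g_{U_\varepsilon}$ are real. For small $\varepsilon$, they have the signs found in Step 2. By the Poincar\'e--Miranda theorem, they vanish simultaneously at some point of $P$. Let $\phi=U_\varepsilon$ at this point.

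Since $\phi(y)=0$, the function $\phi$ vanishes on both discs and belongs to $V$. Since $\gamma_0f_\phi+g_\phi=0$, we have $a(\phi,v)=a^\circ(\phi,v)=0$ for even $v\in V$. For odd $v$, the same holds by symmetry. Hence $\phi\in\N$, and $c_{(k,0,M)}(\phi)=-g_\phi/\gamma_0\ne0$.

Finally, any even $\psi\in\N$ satisfies $a^\circ(\psi,v)=a(\psi,v)=0$ for all $v\in X_\varepsilon$ with $v(y)=0$. It therefore solves the Galerkin problem for a multiple of the right-hand side in \eqref{Ueq}, and is a multiple of $\phi$.
\end{proof}

\begin{theorem}\label{thm:div}
Let $\sigma_0$ and $m$ be arbitrary, and take the wavenumber, angle, and cavity of Lemma \ref{trap}, for which there is no Wood anomaly. Then the following hold.
\begin{enumerate}
\item[(i)] The PML solution satisfies $\|\up\|\gtrsim e^{\eta\delta}$ for all large $\delta$, with $\eta>0$ given by \eqref{eta}.
\item[(ii)] There are sequences $\kappa_l\to\kappa$ and $\delta_l\to\infty$ such that, with the same $\alpha$ and cavity, the homogeneous PML problem for $(\kappa_l,\delta_l)$ has a nonzero solution.
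\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\Sigma(u)=A_{(1,0,H)}(u)+A_{(2,0,H)}(u)$. We first show that $\Sigma(u)\ne0$ for a solution $u$ of \eqref{var}. At both ends of the cell, the function $u_e(x)=u(x_1,x_2)+u(x_1,-x_2)$ has a nonzero incoming propagating amplitude, and its outgoing propagating amplitude is $\Sigma(u)$. The map $J$ interchanges incoming and outgoing propagating waves. If $\Sigma(u)=0$, then $Ju_e$ would be an element of $\N$ with a nonzero propagating amplitude, contrary to Lemma \ref{fred}. By Theorem \ref{thm:main}, $\Sigma(\up)\to\Sigma(u)\ne0$.

Since $a(\up-u,\phi)=0$, Lemma \ref{green} and \eqref{pmltbc} give
\[
DSD\,A(\up)\cdot\overline{c(\phi)}=0 .
\]
By \eqref{S1}, the off-diagonal entries of the blocks $n=0$ contribute
\[
\frac{4p_0\gamma_0}{\gamma_0-p_0}\,e^{-(p_0+\gamma_0)z}\,\Sigma(\up)\,\overline{c_{(1,0,M)}(\phi)},
\]
whose modulus is comparable to $e^{-(\tau\beta+\gamma_0)\delta}$. Every other nonzero term involves two evanescent channels. By \eqref{amp}, we have $|A_j(\up)|\lesssim\jn^3(1+\|\up\|)$. The other terms therefore add up to
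\[
O\big(e^{-2\min(\gamma_0,p_{-1})\delta}(1+\|\up\|)\big).
\]
Comparing the two contributions gives $1+\|\up\|\gtrsim e^{\eta\delta}$.

(ii) We work with even functions and indicate the wavenumber by a subscript. First we show that $C_1:=-\partial_\kappa a_\kappa(\phi,\phi)$ is positive, where $\phi$ is held fixed. The volume term of $a$ has derivative $-4\kappa^3\|\phi\|_{L^2}^2$. For $n\ne0$, the number $b_n(\phi,\phi)$ is the minimum of
\[
\int_0^\infty\big(|y''|^2+2\alpha_n^2|y'|^2+(\alpha_n^4-\kappa^4)|y|^2\big)\dd t
\]
subject to $y(0)=f_\phi$ and $y'(0)=g_\phi$, so it is nonincreasing in $\kappa$. For $n=0$, formula \eqref{b2} and $g_\phi=-\gamma_0f_\phi$ give the derivative $-2\kappa^3|f_\phi|^2/\gamma_0$. Hence $C_1>0$.

Let $\ell=\ell(\phi)>0$. By \eqref{Dc}, \eqref{lead}, and \eqref{gram}, there is $C_0\ne0$ such that
\[
E_\kappa(\phi,\phi)=e^{-2\ell z}(C_0+o(1)),\qquad|E_\kappa(\phi,v)|+|E_\kappa(v,\phi)|\lesssim\Theta^{1/2}e^{-\ell\delta}\|v\|.
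\]
Put $\kappa'=\kappa+re^{-2\ell\delta}$, with $r$ in a compact interval about $|C_0|/C_1$. Between $\kappa$ and $\kappa'$, the derivative of $E$ with respect to the wavenumber has norm $O(\delta\Theta)$. Thus $\|E_{\kappa'}-E_\kappa\|=o(e^{-2\ell\delta})$.

On the orthogonal complement of $\phi$, the form $a_{\kappa'}+E_{\kappa'}$ is uniformly invertible, being a small perturbation of $a_\kappa$. Its two blocks coupling this complement to $\phi$ are $o(e^{-\ell\delta})$. Its Schur complement $\mathcal S$ on $\phi$ is therefore a continuous function of $(r,\delta)$ with
\[
e^{2\ell\delta}\mathcal S=-C_1r+C_0e^{-2\ii\ell\tau\delta}+o(1),
\]
uniformly in $r$. The leading term, as a map from $\mathbb R^2$ to $\mathbb C$, has nondegenerate zeros at $r=|C_0|/C_1$ that repeat periodically in $\delta$. By the stability of the Brouwer degree, $\mathcal S$ has a zero near each of them for large $\delta$. Each such zero gives a nonzero solution of the homogeneous PML problem.
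\end{proof}

\section{Conclusion}\label{s7}

We have analyzed the PML method for a periodic array of clamped cavities at all wavenumbers and incident angles. With a clamped outer edge, the PML problem is uniquely solvable for all but finitely many thicknesses, and the propagating amplitudes always converge. The rate, however, drops to first order at Wood anomalies, and the field itself can diverge when a trapped mode is present. With the split edge condition, the field converges exponentially without exception.

Some questions remain. Our divergent example has two discs per period, and we have not constructed one with a single connected cavity. The constants in our estimates are not uniform in the wavenumber; for the clamped edge, Theorem \ref{thm:div}(ii) shows that the required thickness cannot be locally uniform in general. Finally, when $\N\ne\{0\}$, the limit $u_*$ has the same propagating amplitudes as every other scattering solution, but we do not claim that it is the one selected by limiting absorption.

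\end{document}
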